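\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Centered co-circular central configurations]{A short proof of Wang's theorem on centered co-circular central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the $n$-body problem with the power-law potential $U_\alpha$, where $n\geq3$ and $\alpha>0$. Z.~Wang proved that if $\frac1n\sum_{j=1}^{n-1}\csc^{\alpha}\frac{j\pi}{n}\leq 1+\frac{\alpha}{4}$, then a central configuration lying on a circle about its center of mass must be the regular $n$-gon with equal masses. This covers the Newtonian problem for $n\leq6$. We give a short, self-contained proof of the full theorem. It compares two central configurations directly, using one tangent-line inequality and one sum of squares.
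\end{abstract}
\maketitle

\section{Introduction and the Main Result}\label{intro}

Let $n$ bodies with masses $m_k>0$ and distinct positions $x_k\in\mathbb{R}^3$ move according to
$$
m_k\ddot x_k=\frac{\partial U_\alpha}{\partial x_k},\qquad
U_\alpha=\sum_{j<k}\frac{m_jm_k}{|x_j-x_k|^{\alpha}},
$$
where $\alpha>0$. Newtonian gravitation is the case $\alpha=1$. Write $c_0=\sum m_kx_k/\sum m_k$ for the center of mass.

\begin{definition}
The bodies form a \emph{central configuration} (CC) if, for some $\mu\in\mathbb{R}$,
\begin{equation}\label{cc}
\sum_{j\neq k}\frac{m_j(x_k-x_j)}{|x_k-x_j|^{\alpha+2}}=\mu\,(x_k-c_0),\qquad k=1,\dots,n.
\end{equation}
The CC is \emph{centered co-circular} if all the $x_k$ lie on one circle with center $c_0$.
\end{definition}

We identify CCs that differ by a similarity, a relabeling of the bodies, or a common factor in the masses.

A planar CC generates a rigidly rotating solution. If the CC is centered co-circular, all the bodies of this solution travel along the same curve. This led Chenciner \cite{Chenciner} to the following question, which is also Problem 12 of \cite{ACS}.

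\begin{center}
\emph{Must a centered co-circular CC be a regular polygon with equal masses?}
\end{center}

In the Newtonian case, Hampton \cite{Hampton05} answered yes for $n=4$, and Llibre and Valls \cite{LV} considered $n=5$. Hampton \cite{Hampton16} also showed that the regular polygon is locally unique. For power-law potentials, Cors, Hall and Roberts \cite{CHR} showed that each cyclically ordered list of masses admits at most one centered co-circular CC, and they settled the question for the logarithmic potential. Several special patterns of masses were excluded by Corbera and Valls \cite{CV} and by Tang and Zhu \cite{TZ1,TZ2}. For arbitrary masses, Wang \cite{Wang} obtained the following result, which we reprove here.

\begin{theorem}[Wang]\label{main}
Let $n\geq3$ and $\alpha>0$ satisfy
\begin{equation}\label{hyp}
\frac1n\sum_{j=1}^{n-1}\csc^{\alpha}\frac{j\pi}{n}\leq1+\frac{\alpha}{4}.
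\end{equation}
Then the only centered co-circular CC of $n$ bodies for $U_\alpha$ is the regular $n$-gon with equal masses.
\end{theorem}

For $\alpha=1$ and $n=3,4,5,6$, the left side of \eqref{hyp} is less than $0.77$, $0.96$, $1.11$, $1.22$, respectively, while the right side is $1.25$.

\begin{corollary}
Chenciner's question has a positive answer in the Newtonian $n$-body problem for $3\leq n\leq6$.
\end{corollary}

Our proof shares two ingredients with earlier work. The first is convexity in the angles, which goes back to \cite{CHR}. The second is Wang's modified potential $U_\alpha+2^{-\alpha-3}\alpha\,U_{-2}$, whose pair interaction is a multiple of our function $\phi$, together with the sign pattern behind his diagonal dominance lemma \cite[Lemma 4.1]{Wang}. The little that we need of these is proved below.

The new step is to compare two CCs with possibly different masses in a single chain of inequalities, assigning their roles according to which has the smaller modified potential. This replaces several parts of the proof in \cite{Wang}: the construction of a minimizing configuration for each mass vector, the action of the dihedral group and the nonexistence criteria derived from it, the spectral argument for circulant matrices, and the separate treatment of equal masses. We use no matrix theory and no result from the literature.

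Section \ref{sec2} writes the equations in terms of $\phi$, and Section \ref{sec3} contains the comparison.

\section{Equations for centered co-circular central configurations}\label{sec2}

We normalize a centered co-circular CC so that its circle is the unit circle of $\mathbb{C}$ and
$$
\sum_{j=1}^n m_j=1,\qquad x_j=e^{2i\theta_j},\qquad 0=\theta_1<\theta_2<\dots<\theta_n<\pi .
$$
We denote it by $(\vec m,\vec\theta)$ and write $\theta_{jk}=\theta_j-\theta_k$. Define the even function
$$
\phi(t)=|\sin t|^{-\alpha}+\frac{\alpha}{2}\sin^2t\quad(0<|t|<\pi),\qquad \phi(0)=0 .
$$
The value at $0$ is only a convention that lets us include the terms $j=k$ in sums.

\begin{lemma}\label{convex}
On each of the intervals $(-\pi,0)$ and $(0,\pi)$, the function $\phi$ is strictly convex and satisfies $\phi\geq1+\frac\alpha2$, with equality only at $\pm\frac\pi2$.
\end{lemma}

\begin{proof}
We have
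\begin{align*}
\phi'(t)&=\alpha\,\bigl(\sin^2t-|\sin t|^{-\alpha}\bigr)\cot t,\\
\phi''(t)&=\alpha\,\frac{1+\alpha\cos^2t}{|\sin t|^{\alpha+2}}+\alpha\cos2t\ \geq\ \alpha(1+\cos 2t).
\end{align*}
Thus $\phi''>0$ except at $\pm\frac\pi2$, where $\phi'=0$ and $\phi=1+\frac\alpha2$.
\end{proof}

\begin{lemma}\label{equations}
For each centered co-circular CC $(\vec m,\vec\theta)$ there is a number $\Lambda$ such that
\begin{equation}\label{eq}
\sum_{j=1}^n m_j\phi(\theta_{jk})=\Lambda,\qquad
\sum_{j\neq k}m_j\phi'(\theta_{jk})=0,\qquad k=1,\dots,n.
\end{equation}
The regular $n$-gon with equal masses is a centered co-circular CC, and its value of $\Lambda$ is
$$
\Lambda_0=\frac1n\sum_{j=1}^{n-1}\csc^\alpha\frac{j\pi}{n}+\frac\alpha4 .
$$
\end{lemma}

\begin{proof}
For $j\ne k$,
$$
|x_k-x_j|=2|\sin\theta_{jk}|,\qquad 1-x_j/x_k=2\sin^2\theta_{jk}\,(1-i\cot\theta_{jk}).
$$
Since $c_0=0$, we also have $\sum_j m_j(x_k-x_j)=x_k$. Dividing \eqref{cc} and this relation by $x_k$ gives
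\begin{align}
\sum_{j\neq k}m_j\,|\sin\theta_{jk}|^{-\alpha}\,(1-i\cot\theta_{jk})&=2^{\alpha+1}\mu,\label{force}\\
\sum_{j\neq k}m_j\,\sin^2\theta_{jk}\,(1-i\cot\theta_{jk})&=\tfrac12.\label{center}
\end{align}
The real parts give the first equation of \eqref{eq}, with $\Lambda=2^{\alpha+1}\mu+\frac\alpha4$. The imaginary parts give the second.

The regular $n$-gon with equal masses has $c_0=0$. For it, the left side of \eqref{force} equals $\frac1n\sum_{j=1}^{n-1}\csc^\alpha\frac{j\pi}{n}\,(1-i\cot\frac{j\pi}{n})$ for every $k$. The terms $j$ and $n-j$ are conjugate, so \eqref{force}, and hence \eqref{cc}, holds with $2^{\alpha+1}\mu=\frac1n\sum_{j=1}^{n-1}\csc^\alpha\frac{j\pi}{n}$.
\end{proof}

In this notation, hypothesis \eqref{hyp} says that $\Lambda_0\leq1+\frac\alpha2$.

\section{Proof of Theorem \ref{main}}\label{sec3}

Take any centered co-circular CC of $n$ bodies, together with the regular $n$-gon with equal masses. Name these two configurations $(\vec m,\vec\theta)$ and $(\tilde{\vec m},\tilde{\vec\theta})$, \emph{in whichever order makes} $\tilde\Lambda\leq\Lambda$. Then $\tilde\Lambda\leq\Lambda_0\leq1+\frac\alpha2$. By Lemma \ref{convex} and \eqref{eq}, the numbers $w_{jk}=\phi(\tilde\theta_{jk})-\tilde\Lambda=w_{kj}$ satisfy
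\begin{equation}\label{w}
w_{jk}\geq0\quad(j\neq k),\qquad \sum_{j=1}^n\tilde m_jw_{jk}=0\quad(k=1,\dots,n).
\end{equation}
Put $v_j=\tilde\theta_j-\theta_j$ and $y_j=m_j/\tilde m_j$. We claim that
\begin{equation}\label{chain}
0\ \leq\ \Lambda-\tilde\Lambda\ \leq\ \sum_{j,k}m_jm_kw_{jk}
\ =\ -\frac12\sum_{j,k}\tilde m_j\tilde m_kw_{jk}(y_j-y_k)^2\ \leq\ 0 .
\end{equation}

The first inequality is our choice of names, and the last holds because $w_{jk}\geq0$ for $j\neq k$. To get the equality, expand the square: the terms in $y_j^2$ and in $y_k^2$ sum to zero by \eqref{w}.

For the second inequality, let $j\neq k$. The numbers $\theta_{jk}$ and $\tilde\theta_{jk}$ have the same sign, so Lemma \ref{convex} gives
\begin{equation}\label{tangent}
\phi(\tilde\theta_{jk})\geq\phi(\theta_{jk})+\phi'(\theta_{jk})(v_j-v_k),
\end{equation}
with equality only if $\tilde\theta_{jk}=\theta_{jk}$. Multiply by $m_jm_k$ and sum over all pairs $j\neq k$. Since $\phi'$ is odd, the linear terms add up to
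$$
-2\sum_k m_kv_k\sum_{j\neq k}m_j\phi'(\theta_{jk})=0
$$
by \eqref{eq}. Hence $\sum_{j,k}m_jm_k\phi(\tilde\theta_{jk})\geq\sum_{j,k}m_jm_k\phi(\theta_{jk})=\Lambda$. Subtracting $\tilde\Lambda=\sum_{j,k}m_jm_k\tilde\Lambda$ completes the proof of \eqref{chain}.

It follows that equality holds throughout \eqref{chain}, and so in every instance of \eqref{tangent}. Thus $\vec\theta=\tilde{\vec\theta}$, and both configurations are the regular $n$-gon. Since $n\geq3$, Lemma \ref{convex} gives $w_{k,k+1}=\phi(\frac\pi n)-\tilde\Lambda>0$ for $1\leq k<n$. The vanishing of the sum of squares in \eqref{chain} then forces $y_1=\dots=y_n$. Both total masses are $1$, so $\vec m=\tilde{\vec m}$, and the two CCs coincide. \qed

\begin{remark}
The equality in \eqref{chain} is the standard formula for the quadratic form of a weighted graph Laplacian, a discrete form of Picone's identity. Comparing two positive solutions through their ratio is familiar from the uniqueness theory of elliptic equations; see Brezis and Oswald \cite{BO}.
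\end{remark}

\end{document}
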